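# Infinite-Order Extrapolation of Three-Dimensional φ⁴ Perturbation Theory: Proven Convergence and Faster Rates at n = 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the three-dimensional φ⁴-theory with $n=0$, an explicit resummation of the weak-coupling series is proved to converge on a range of couplings that grows with the order $N$, and to yield the critical exponents whenever these exist. If a convergent strong-coupling expansion is assumed, a polynomial extrapolation has a provably smaller error than the law $e^{-cN^{1-\omega}}$ used in variational perturbation theory.

---

**1.** Kleinert [1] calculated the critical exponents of three-dimensional O($n$)-symmetric φ⁴-theories as limits of infinite bare coupling. In the addendum [2], his approximations of order $N\le 6$ are carried to infinite order with the law

$$f_N\approx f^*+{\rm const}\times e^{-cN^{1-\omega}}, \tag{1}$$

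where $\omega$ is the correction-to-scaling exponent and $c$ is fitted so as to straighten a plot. This law is unproved for the field theory. It is also slow, since $1-\omega\lesssim0.2$.

The same rate is expected for order-dependent mappings [3]. The convergence proofs of [4] cover anharmonic oscillators, while for field theories they require unverified analyticity properties. Borel summability of $\phi^4_3$ is known at weak coupling [5], but the error bars on resummed exponents are still empirical [6].

The case $n=0$ is the Edwards model of a self-repelling polymer [7]. Westwater [8] constructed it at all positive couplings and proved Borel summability; see also [9]. Existence and summability are therefore not claimed as new here. To reach a critical exponent, however, the coupling must grow with the order, which calls for an error bound uniform in both. To my knowledge no such bound has been given. This note proves one for $n=0$, without any hypothesis, and uses it to replace (1) by faster laws.

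**2.** Let $B(t)$, $0\le t\le1$, be a standard Brownian motion in $\mathbb R^3$, with expectation $E$. We use Westwater's dyadic cutoff:

$$J_k=\iint dt\,dt'\,\delta\big(B(t)-B(t')\big),$$

where $t<t'$ lie in different intervals of the partition of $[0,1]$ into $2^k$ equal parts. Put $Y_k=J_k-EJ_k$ and $v=\lim_k EY_k^2/k$, and define

$$W_k(z)=e^{-zY_k-vkz^2/2},\qquad Z(z)=\lim_k EW_k(z),\qquad M(z)=\lim_kE\big[\tfrac13|B(1)|^2W_k(z)\big].$$

All these limits are shown below to exist. The letter $f$ stands for $Z$ or $M$, and $\mathcal O$ for the corresponding insertion $1$ or $\frac13|B(1)|^2$.

The renormalized perturbation coefficients $a_j$ of $f$ are the limits of its Taylor coefficients at finite cutoff. They form the two-parameter series of polymer physics [10]. Equivalently, they are the $j$-loop graphs of the $n=0$ two-point function after an inverse Laplace transformation in the squared mass [7].

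A chain of length $T$ at unit coupling has $z=\sqrt T$. Its mean square extension is $3TR(z)$ and its partition function is $\mathcal Z(z)$, where

$$R=M/Z,\qquad \mathcal Z(z)=Z(z)\,e^{bz+vz^2\log_2z},\qquad b=4(2\pi)^{-3/2}.$$

The finite factor in $\mathcal Z$ makes the total counterterm proportional to $T$ at fixed cutoff length $2^{-k}T$, so that it is a pure mass shift.

One expects $R\sim z^{4\nu-2}$ and $\mathcal Z\sim e^{\mu_cz^2}z^{2\gamma-2}$. The constant $\mu_c$ drops out of $Q(z)=\mathcal Z(\sqrt2z)/\mathcal Z(z)^2$, and we define

$$\nu=\frac12+\lim_{z\to\infty}\frac{\ln R(z)}{4\ln z},\qquad \gamma=1-\lim_{z\to\infty}\frac{\ln Q(z)}{2\ln z}. \tag{2}$$

The massive theory used in [1] follows by Laplace transformation. For $\mu>\mu_c:=\limsup z^{-2}\ln\mathcal Z(z)$, the susceptibility $\chi$ and the correlation length $\xi$ are given by

$$\chi=\int_0^\infty dT\,e^{-\mu T}\mathcal Z(\sqrt T),\qquad 2\chi\xi^2=\int_0^\infty dT\,e^{-\mu T}\,T\,R(\sqrt T)\,\mathcal Z(\sqrt T). \tag{3}$$

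The reduced bare coupling $g_0/m$ is proportional to $\xi$.

**3.** Our approximant is a binomial average of partial sums,

$$f_N(z)=\sum_{m=0}^N\binom Nm\frac{\rho^mz^{N-m}}{(\rho+z)^N}\sum_{j=0}^ma_jz^j. \tag{4}$$

This is Euler's transformation with an order-dependent parameter, in the spirit of [3]. It coincides with the variational formula of [1] when the parameter called $q$ there is set to $2$. A subscript $N$ on any other quantity means that it is formed from $Z_N$ and $M_N$. We write $\bar z=\max(|z|,1)$.

**Theorem 1.** *The functions $Z$ and $M$ are positive for $z>0$. There are constants $c_0,C>0$ such that, for all $N\ge1$, $z>0$ and $0<\rho\le c_0N^{-1/2}$,*

$$\left|\frac{f_N(z)}{f(z)}-1\right|\le\exp\left(-\frac{N\rho}{3\bar z}+C\bar z^2\ln2\bar z\right). \tag{5}$$

**Theorem 2.** *Let $z_N=N^{1/6}(\ln N)^{-1/2}$ and $(\ln N)^{-1/4}\le\rho\sqrt N\le c_0$, with $N$ large.*

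*(i) On $0<z\le z_N$, the errors of $\ln R_N$ and $\ln Q_N$ are at most $e^{-N^{1/3}}$. In particular,*

$$\frac12+\frac{\ln R_N(z_N)}{4\ln z_N}\to\nu,\qquad 1-\frac{\ln Q_N(z_N)}{2\ln z_N}\to\gamma,$$

*whenever the respective limit in (2) exists.*

*(ii) The constant $\mu_c$ is finite. Form $\chi_N,\xi_N$ by cutting the integrals (3) at $T=z_N^2$. On each compact subset of $\mu>\mu_c$, these functions and any fixed number of their derivatives have errors at most $e^{-cN^{1/3}/\ln N}$, for some $c>0$.*

The choice $\rho=N^{-1/2}(\ln N)^{-1/4}$ contains no unknown or fitted constant.

A rate for the exponents themselves needs information on the approach to scaling. Let $\theta(y)$ be one of the running exponents

$$\tfrac12+\tfrac14\log_2\frac{R(2z)}{R(z)},\qquad 1-\tfrac12\log_2\frac{Q(2z)}{Q(z)}\qquad(y=z),$$

$$2-\eta=\frac{d\ln\chi}{d\ln\xi},\qquad \frac1\nu=\frac{d\ln|\partial_\mu\ln\chi|}{d\ln\xi}\qquad(y=\xi).$$

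For $y=\xi$ we suppose that $\xi\to\infty$, with $d\xi/d\mu\ne0$, as $\mu\downarrow\mu_c$. Consider two hypotheses.

- **(a)** For large $y$, $\theta(y)=\theta^*+\sum_{m\ge1}b_my^{-m\sigma}$ converges, with $\sigma>0$ known. For $y=\xi$ and $\sigma=\omega$, this is the hypothesis of [1].
- **(b)** For large $y$, $\theta(y)=\theta^*+\sum_{m\geq1}b_my^{-\sigma_m}$ converges absolutely, with unknown real exponents $\sigma_m\ge\sigma>0$. This admits the confluent corrections expected in the field theory (see [6]).

Plot $\theta_N$ against $x=y^{-\sigma}$ in case (a), and against $x=1/\ln y$ in case (b). Pass a polynomial of degree $d$ through the points above $d+1$ equidistant abscissas spanning $[\bar x/2,\bar x]$. Read it off at $x_*=0$ in case (a), and at $x_*=\bar x/\sqrt d$ in case (b).

**Theorem 3.** *Let $\rho=c_0N^{-1/2}$. Put $L=\sqrt N$ for $y=z$, and $L=N^{1/3}/\ln N$ for $y=\xi$. Fix $\bar x$ small enough, then $c_1$ small enough, and take $d=\lfloor c_1L\rfloor$. For some $c>0$ and all large $N$, the value read off differs from $\theta^*$ by at most $e^{-cL}$ in case (a), and by at most $e^{-c\sqrt L}$ in case (b).*

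The resulting laws compare with (1) as follows.

| Running exponent | Hypothesis | Error | Faster than (1) for |
|---|---|---|---|
| massive, as in [1] | (a), as in [1] | $e^{-cN^{1/3}/\ln N}$ | $\omega>2/3$ |
| fixed length | (a) | $e^{-cN^{1/2}}$ | $\omega>1/2$ |
| fixed length | (b) | $e^{-cN^{1/4}}$ | $\omega>3/4$ |

Paragraphs 4–8 bound $f$ in the half-plane ${\rm Re}\,z\ge0$ and on the positive axis. The idea is that taking absolute values of the complex weights costs only a small power of the cutoff, which conditional averaging more than recovers. Paragraphs 9 and 10 deduce the theorems.

**4.** From now on $C,c,\delta$ are positive constants that may change from line to line, and $\|\cdot\|_q$ is the $L^q$ norm for Wiener measure. Let $E_m$ be the conditional expectation given the positions at the multiples of $2^{-m}$.

Cut $[0,1]$ into $K=2^h$ blocks. Their rescaled increments $B_1,\dots,B_K$ are independent standard Brownian motions. Scaling gives

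$$J_h=K^{-1/2}U,\qquad U=\sum_{i<j}\alpha_{ij},\qquad Y_{h+k}=Y_h+K^{-1/2}\sum_iY_k[B_i],$$

where $\alpha_{ij}\ge0$ is the rescaled intersection local time of blocks $i$ and $j$. It depends on the other blocks only through their endpoints $B_l(1)$. Direct integration gives $EJ_1=b(\sqrt2-1)$, whence $EJ_h=b(\sqrt K-1)$. With $\zeta=z/\sqrt K$ we obtain the identities

$$W_{h+k}(z)=W_h(z)\prod_iW_k(\zeta)[B_i],\qquad W_h(z)=e^{-\zeta U}e^{zEJ_h-vhz^2/2}. \tag{6}$$

**Lemma 1.** *Let $\Pi$ apply $E_m$ to $B_i$ alone, or to $B_j$ alone. For even $q\ge2$,*

$$\|\alpha_{ij}\|_q\le Cq^{3/2},\qquad \|(1-\Pi)\alpha_{ij}\|_q\le Cq^22^{-\delta m}.$$

*Proof.* We use the Fourier method for moments [11]. Replace the δ-function by a kernel with rapidly decreasing Fourier transform $\kappa$, and call the result $\alpha[\kappa]$. Block $i$, reversed in time, and block $j$ are independent Brownian motions. With $\ell(p)=\int_0^1e^{ip\cdot B(t)}dt$, it follows that

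$$E\alpha[\kappa]^q\le\int\prod_{a=1}^qd^3p_a\,|\kappa(p_a)|\;\Big|E\prod_a\ell(p_a)\Big|^2.$$

Each ordering of the $q$ times contributes to $E\prod_a\ell(p_a)$ an integral of $\prod_ae^{-P_a^2t_a/2}$ over time gaps with $\sum t_a\le1$. Here the $P_a$ are partial sums of the reordered momenta. Inserting $e^{q(1-\sum t_a)}\ge1$ bounds this integral by $e^q\prod_a(q+P_a^2/2)^{-1}$. The Schwarz inequality for the $q!$ orderings then gives, with $P_{q+1}=0$,

$$E\alpha[\kappa]^q\le e^{2q}\,q!^2\int\prod_a\frac{|\kappa(P_a-P_{a+1})|\,d^3P_a}{(q+P_a^2/2)^2}.$$

For $|\kappa|\le1$ this is at most $(Cq^{3/2})^q$.

For the difference of two heat kernels with times at most $\epsilon$, we have $|\kappa(p)|\le(\epsilon p^2)^{1/8}$. Also $|P_a-P_{a+1}|^2\le C(q+P_a^2/2)(q+P_{a+1}^2/2)$. The power $2$ in the denominator is thus lowered at most to $7/4$, and the integrals still converge. Hence the heat-kernel regularization $\alpha^\epsilon$ converges to a limit, which defines $\alpha_{ij}$, and $\|\alpha_{ij}-\alpha^\epsilon\|_q\le Cq^2\epsilon^{1/8}$.

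In $\alpha^\epsilon$, replace the block on which $\Pi$ acts by its polygonal interpolation of mesh $2^{-m}$. The gradient of the heat kernel is at most $C\epsilon^{-2}$, so the change has norm at most $C\epsilon^{-2}\sqrt q\,2^{-m/2}$. The new variable is annihilated by $1-\Pi$, an operator of norm at most $2$. Choose $\epsilon=2^{-m/5}$. ∎

**Lemma 2.** *With $X_j=Y_{j+1}-Y_j$,*

$$\|Y_k\|_q\le C\big(k\sqrt q+q^{3/2}\big)\qquad(q\ge1), \tag{7}$$

$$\|X_j-E_{j+m}X_j\|_4\le C2^{-\delta m},\qquad \|E_jX_{j+m}\|_2\le C2^{-m/2}, \tag{8}$$

$$EY_{k+1}^2-EY_k^2=v+O(2^{-\delta k}), \tag{9}$$

$$Ee^{-xY_k}\le e^{Cx^2k}\qquad(0\le x\le1). \tag{10}$$

*Proof.* For $K=2^j$ we have $X_j=K^{-1/2}\sum_iX_0[B_i]$, a sum of independent centered terms. By Lemma 1, $E|X_0|^a\le C^aa!^{3/2}$.

For even $q$, the $q$-th moment of $\sum_iX_0[B_i]$ contains only terms with $l\le q/2$ distinct indices, of multiplicities $q_i\ge2$. There are at most $2^q$ lists of multiplicities, and

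$$\prod q_i!\le2^qq^{q-2l},\qquad \binom Kl\le e^q(K/q)^l.$$

So the moment is at most $C^qq^{3q/2}\sum_{l\le q/2}(K/q^2)^l$. This gives $\|X_j\|_q\le C(\sqrt q+2^{-j/2}q^{3/2})$, and summation over $j<k$ gives (7).

By the same independence, it suffices to prove (8) for $j=0$. The first bound then follows from Lemma 1. For the second, write $E_0X_0=\varphi(B(1))$, where $\varphi$ is even and has Gaussian mean zero. With $2^m$ blocks,

$$E_0X_m=2^{m/2}E[\varphi(B_1(1))\mid B(1)].$$

The two Gaussian vectors have correlation $2^{-m/2}$, and the Hermite expansion of $\varphi$ starts at degree two. The conditioning therefore reduces the norm by a factor $2^{-m}$ or less.

The covariance $\Gamma_m=EX_jX_{j+m}$ does not depend on $j$. Inserting $E_{\lfloor m/2\rfloor}$ into $EX_0X_m$ and using (8) gives $|\Gamma_m|\le C2^{-\delta m}$. This proves (9), with $v=\Gamma_0+2\sum_{m\geq1}\Gamma_m$.

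Since $J_1\ge0$, the inequality $e^{-u}\le1-u+u^2/2$ for $u\ge0$ gives $Ee^{-xX_0}\le e^{Cx^2}$ for all $x\ge0$. The same bound follows for each $X_j$. Hölder's inequality then gives the crude estimate

$$Ee^{-xY_k}\le e^{Cx^2k^2}.$$

This implies (10) for bounded $k$. For large $k$, take the smallest $K=2^h\ge k^4$ and put $y=2x/\sqrt K\le2k^{-2}$. By the Schwarz inequality,

$$Ee^{-xY_k}\le\big(Ee^{-2xY_h}\big)^{1/2}\big(Ee^{-yY_{k-h}}\big)^{K/2}.$$

The first factor is at most $e^{Cx^2h^2}\le e^{Cx^2k}$. Taylor's formula, together with (7), (9) and the crude estimate, gives

$$Ee^{-yY_{k-h}}\le1+Cy^2k+Cy^3k^3\le1+Cy^2k.$$

This proves (10). ∎

Let $H_r=\{{\rm Re}\,z\ge0,\ |z|\le r\}$. For $z\in H_{1/4}$ and $q\ge1$ we now have

$$\|W_k(z)\|_4\le e^{C|z|^2k},\qquad \|\partial_z^qW_k(z)\|_2\le e^{C|z|^2k}\big[C(k\sqrt q+q^{3/2})\big]^q. \tag{11}$$

The first bound follows from (10). For the second, use Leibniz's rule, Hölder's inequality and (7). Cauchy's estimate on a circle of radius $\sqrt{a/k}$ bounds the $a$-th derivative of $e^{-vkz^2/2}$ by $(C\sqrt{ak})^ae^{C|z|^2k}$.

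**5.** We next remove the cutoff at small complex coupling. Put $\Delta_0=1$, $\Delta_k=W_k-W_{k-1}$ and $m_k=2\lfloor k/4\rfloor$. In what follows, $\delta$ and the constants in exponents such as $e^{Cr^2k}$ do not depend on $r$. We may therefore decrease $r$ finitely many times.

**Lemma 3.** *For small $r$ and $z\in H_r$, one has $\|E_{m_k}\Delta_k(z)\|_{4/3}\le C2^{-\delta k}$.*

*Proof.* Assume $k\ge4$. Put $h=\lfloor k/4\rfloor$, $K=2^h$ and $l=k-1-h\ge2h$. Let $w=W_l(\zeta)$ and $w'=W_{l+1}(\zeta)$. By (6),

$$\Delta_k=W_h(z)\Big(\prod_iw'[B_i]-\prod_iw[B_i]\Big).$$

By (11), each product has $L^4$ norm at most $e^{Cr^2k}$.

Let $\widetilde W$ be $W_h(z)$ with $Y_h$ replaced by $E_{2h}Y_h$. Jensen's inequality gives $\|\widetilde W\|_4\le e^{Cr^2k}$. From (8) and $|e^a-e^{a'}|\le|a-a'|(|e^a|+|e^{a'}|)$ we get

$$\|W_h-\widetilde W\|_2\le C2^{-\delta h}e^{Cr^2k}.$$

With $u=E_hw$ and $u'=E_hw'$, Hölder's inequality now yields

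$$\|E_{2h}\Delta_k\|_{4/3}\le Ce^{Cr^2k}\Big(2^{-\delta h}+\Big\|\prod_iu'[B_i]-\prod_iu[B_i]\Big\|_2\Big). \tag{12}$$

Expand in $\zeta$, with remainders bounded by (11). The first-order term of $u'-u$ is $-\zeta E_hX_l$, and $\|E_hX_l\|_2\le CK^{-1/2}$ by (8). The second-order term of $E(u'-u)$ is controlled by (9). Hence

$$\|u-1\|_2+\|u'-1\|_2\le CkK^{-1/2},\qquad \|u'-u\|_2\le Ck^2K^{-1},$$

$$|E(u'-u)|\le C\big(2^{-\delta l}K^{-1}+k^3K^{-3/2}\big).$$

Put $A_1=E|u|^2$, $A_2=E|u'|^2$ and $A_3=Eu'\bar u$. Each has modulus at most $e^{Cr^2k/K}$. The preceding bounds show that $|A_1-A_3|$ and $|A_2-A_3|$ obey the same estimate as $|E(u'-u)|$. By independence, the square of the last norm in (12) is

$$A_1^K+A_2^K-2\,{\rm Re}\,A_3^K\le Ce^{Cr^2k}\big(2^{-\delta l}+k^3K^{-1/2}\big).$$

Both terms in the bracket of (12) thus decay exponentially in $k$, up to a factor $e^{Cr^2k}$. For small $r$ the decay wins. ∎

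**6.** Arbitrary couplings are reached by choosing so many blocks that each is weakly coupled. The gain of Lemma 3 must then be obtained in all blocks at once.

**Lemma 4.** *Let $r$ be small and $\zeta\in H_r$. Let $F=\mathcal Oe^{-\zeta U}$, or else $K=2$ and $F=\alpha_{12}$. For all $k_1,\dots,k_K\ge0$,*

$$\Big|E\Big[F\prod_i\Delta_{k_i}(\zeta)[B_i]\Big]\Big|\le\prod_iCK^42^{-\delta k_i}.$$

*Proof.* Write $\Delta^i=\Delta_{k_i}(\zeta)[B_i]$. Let $\Pi_i$ apply $E_{m_{k_i}}$ to block $i$, and put $D_i=1-\Pi_i$. The $\Pi_i$ commute, preserve positivity and leave $\mathcal O$ fixed. Splitting each $\Delta^i$ turns the expectation into

$$\sum_{S\subset\{1,\dots,K\}}E\Big[F\prod_{i\in S}D_i\Delta^i\prod_{i\notin S}\Pi_i\Delta^i\Big]. \tag{13}$$

For $\tau\in[0,1]^K$ define

$$U(\tau)=\prod_i\big[\tau_i+(1-\tau_i)\Pi_i\big]U\ \ge0,$$

and let $F(\tau)$ be $F$ with $U$ replaced by $U(\tau)$.

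If $\tau_i=0$ for some $i\in S$, then $F(\tau)$ is fixed by $\Pi_i$. It then has zero expectation against the product in (13). So in the term $S$ we may replace $F$ by the mixed difference $\int_{[0,1]^S}\partial_SF(\tau)\,d\tau$. Here $\partial_S=\prod_{i\in S}\partial/\partial\tau_i$, and $\tau_i=1$ outside $S$.

Since $D_l\alpha_{ij}=0$ for $l\ne i,j$, the function $U(\tau)$ is a polynomial of degree at most two. Lemma 1 gives

$$\|\partial_iU\|_{8K}\le CK^32^{-\delta m_{k_i}},\qquad \|\partial_i\partial_jU\|_{8K}\le CK^22^{-\delta\max(m_{k_i},m_{k_j})}.$$

The derivative $\partial_Se^{-\zeta U(\tau)}$ is a sum over the partitions of $S$ into singletons and pairs, of which there are at most $K^{|S|}$. Each term is a product of such derivatives and powers of $-\zeta$, multiplied by $e^{-\zeta U(\tau)}$. This last factor has modulus at most one, because ${\rm Re}\,\zeta\ge0$. Hölder's inequality therefore gives

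$$\|\partial_SF(\tau)\|_4\le C\prod_{i\in S}CK^42^{-\delta k_i}.$$

For $F=\alpha_{12}$ this bound is immediate.

The $L^{4/3}$ norm of the product over blocks in (13) factorizes. A factor with $i\notin S$ is at most $C2^{-\delta k_i}$, by Lemma 3. A factor with $i\in S$ is at most $Ce^{Cr^2k_i}$, by (11). Take $r$ small and sum over $S$. ∎

Insert $W_k=\sum_{l\le k}\Delta_l$ into each factor of (6). Lemma 4 shows that the limit defining $f$ exists, uniformly on compact subsets of ${\rm Re}\,z\ge0$. Thus $f$ is continuous there and analytic in the interior.

Choose the smallest $K=2^h$ with $|\zeta|\le r$, so that $K\le C\bar z^2$. The sum over all $k_i$ is at most $(CK^4)^K$. Including the constant factor in (6), we obtain

$$|f(z)|\le\exp\big(C\bar z^2\ln2\bar z\big)\qquad({\rm Re}\,z\ge0). \tag{14}$$

**7.** The remainders of the perturbation series are bounded by interpolating between Lemma 3 and (11). Let $g_k=E[\mathcal O\Delta_k]$ and $q\ge1$. On $H_r$ these two estimates give

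$$|g_k|\le C2^{-\delta k},\qquad \frac{|g_k^{(2q)}|}{(2q)!}\le e^{Cr^2k}\Lambda^{2q},\qquad \Lambda=C\Big(\frac k{\sqrt q}+\sqrt q\Big).$$

We may assume $\Lambda\ge2/r$. For $z\in H_{r/2}$, the segment $[z,z+\ell]$ with $\ell=\Lambda^{-1}2^{-\delta k/(2q)}$ lies in $H_r$. On this segment, the Taylor polynomial of $g_k$ at $z$ of degree $2q-1$ is bounded by $Ce^{Cr^2k}2^{-\delta k}$.

By Bernstein's inequality for the growth of a polynomial off an interval, it is at most $6^{2q}$ times larger on the disc of radius $\ell$ about $z$. Cauchy's estimate gives, for small $r$,

$$\frac{|g_k^{(q)}(z)|}{q!}\le(C\Lambda)^qe^{Cr^2k}2^{-\delta k/2}\le(C\Lambda)^q2^{-\delta k/4}.$$

Since $k^q2^{-\delta k/8}\le(Cq)^q$, the sum over $k$ converges uniformly, and

$$|f^{(q)}(z)|\le q!\,(C\sqrt q)^q\qquad(z\in H_{r/2}). \tag{15}$$

The same bound holds at every finite cutoff. In particular the coefficients $a_j$ exist, and $a_j=f^{(j)}(0)/j!$.

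Let $\mathcal R_m(w)=f(w)-\sum_{j<m}a_jw^j$, and fix $z>0$. Use (15) for $|w|\le r/2$, and (14) for larger $|w|$. This gives a constant $A\ge1$, independent of $z$, such that

$$|a_m|\le(A\sqrt m)^m,\qquad |\mathcal R_m(w)|\le G\,(A\sqrt m\,|w|)^m\qquad(w\in H_{2\bar z},\ m\ge0), \tag{16}$$

where $G=\exp(C\bar z^2\ln2\bar z)$.

**8.** Relative errors also require lower bounds for $z>0$. By (15) there is $r_1\le r/2$ such that $\frac12\le EW_k(\zeta)\le2$ for all $k$ and $0<\zeta\le r_1$. Take the smallest $K=2^h$ with $\zeta=z/\sqrt K\le r_1$.

Let $\langle\cdot\rangle$ be the probability average in which the blocks are independent, each with weight $W_k(\zeta)/EW_k(\zeta)$. By (6),

$$E[\mathcal OW_{h+k}(z)]=\big(EW_k(\zeta)\big)^Ke^{zEJ_h-vhz^2/2}\,\langle\mathcal Oe^{-\zeta U}\rangle. \tag{17}$$

All the following bounds are uniform in $k$.

Lemma 3 bounds $\|E_0W_k(\zeta)\|_{4/3}$. Hence, for every function $\varphi$,

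$$\langle|\varphi(B_i(1))|\rangle\le C\,\|\varphi(B(1))\|_4. \tag{18}$$

Put $\phi(p)=\langle e^{ip\cdot B_1(1)}\rangle$ and $\psi(p)=\int_0^1\langle e^{ip\cdot B_1(t)}\rangle dt$. The weights are invariant under reflection and time reversal. So both functions are real, and

$$\langle\alpha_{ij}\rangle=\int\frac{d^3p}{(2\pi)^3}\,\psi(p)^2\,\phi(p)^{j-i-1}.$$

To justify this, insert the heat kernel and remove it, first for $j=i+1$ by monotone convergence. Lemma 4 with $F=\alpha_{12}$ shows that $\int\psi^2\,d^3p\le C$.

The event $|\sin(p\cdot B(1))|\le\epsilon\min(|p|,1)$ has Gaussian probability at most $C\epsilon$. By (18) with a small fixed $\epsilon$,

$$1-|\phi(p)|\ge\tfrac12\langle\sin^2(p\cdot B_1(1))\rangle\ge c\min(p^2,1).$$

Since $|\psi|\le1$ and $p^{-2}$ is locally integrable in three dimensions,

$$\langle U\rangle\le K\int\frac{\psi^2\,d^3p}{1-|\phi|}\le CK.$$

Markov's inequality and (18), applied to one block, now show that with probability at least $\frac12$ both $U\le CK$ and $|\sum_iB_i(1)|\ge c$. Hence $\langle\mathcal Oe^{-\zeta U}\rangle\ge e^{-CK}$, and (17) gives

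$$f(z)\ge\exp\big(-C\bar z^2\ln2\bar z\big)\qquad(z>0). \tag{19}$$

Two further consequences are needed for the massive theory. First, (17) is equivalent in the limit to

$$\mathcal Z(z)=\mathcal Z(\zeta)^K\lim_k\langle e^{-\zeta U}\rangle.$$

Thus $|\ln\mathcal Z(z)|\le Cz^2$ for $z\ge1$, and $\mu_c$ is finite.

Second, let $\Sigma=\sum_i|B_i(1)|^2$, so that $|B(1)|^2\le\Sigma$. By (18),

$$\frac{\langle e^{\Sigma/16}e^{-\zeta U}\rangle}{\langle e^{-\zeta U}\rangle}\le e^{CK}.$$

Jensen's inequality then yields

$$R(z)\le C\bar z^2. \tag{20}$$

**9.** *Proof of Theorem 1.* Take $c_0=1/(eA)$ and introduce the kernel

$$\mathcal K(w)=\frac{z}{w(w-z)}\left(\frac{1+\rho/w}{1+\rho/z}\right)^N.$$

The residue of $w^j\mathcal K$ at $w=z$ is $z^j$. For $j\le N$, the binomial theorem gives its residue at $w=0$ as

$$-z^j\sum_{m\ge j}\binom Nm\frac{\rho^mz^{N-m}}{(\rho+z)^N}.$$

Comparison with (4) shows that

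$$f(z)-f_N(z)=\frac1{2\pi i}\oint_{\mathcal C}\mathcal R_{N+1}\mathcal K\,dw+\sum_{j=0}^N\frac1{2\pi i}\oint_{\mathcal C_j}a_jw^j\mathcal K\,dw.$$

Here $\mathcal C$ is the boundary of $H_{2\bar z}$. It may pass through $0$, because $\mathcal R_{N+1}\mathcal K$ is bounded there. The contour $\mathcal C_j$ follows $\mathcal C$, but avoids $0$ along the left semicircle of radius $s_j=1/(eA\sqrt{j+1})$.

For ${\rm Re}\,w\le0$ we have

$$|\mathcal K(w)|\le\frac{\lambda}{|w|}\Big(1+\frac{\rho^2}{|w|^2}\Big)^{N/2},\qquad\lambda=(1+\rho/\bar z)^{-N}.$$

If also $|w|\ge s_m$, the bracket to the power $N/2$ is at most $e^{(m+1)/2}$, by the choice of $c_0$. We add the integrands on each piece of the contours and use (16).

- On the $j$-th semicircle, $|a_jw^j|\le e^{-j}$. The contribution is at most $C\lambda e^{-j/2}$.
- On the imaginary axis with $s_m\le|w|\le s_{m-1}$, $1\le m\le N$, the sum is $\mathcal R_m\mathcal K$, and $|\mathcal R_m|\le Ge^{-m}$. The contribution is at most $CG\lambda e^{-m/2}$.
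- On the axis with $|w|\le s_N$,
$$|\mathcal R_{N+1}\mathcal K|\le G\lambda(es_N)^{-N-1}(|w|^2+\rho^2)^{N/2}\le G\lambda s_N^{-1}e^{-(N+1)/2}.$$
The contribution is at most $CG\lambda$.
- On the axis with $s_0\le|w|\le2\bar z$, the sum is $f\mathcal K$. The contribution is at most $CG\lambda\ln2\bar z$.
- On the large arc, the sum is again $f\mathcal K$. The contribution is at most $CG\lambda(1+\rho/2\bar z)^N$.

Since $\rho\le\bar z/2$, we have $\lambda(1+\rho/2\bar z)^N\le e^{-N\rho/(3\bar z)}$. Adding the pieces and dividing by (19) proves (5). ∎

**10.** *Proof of Theorem 2.* For $z\le2z_N$,

$$\frac{N\rho}{3\bar z}\ge\frac16N^{1/3}(\ln N)^{1/4},\qquad \bar z^2\ln2\bar z\le CN^{1/3}.$$

The relative errors in (5) are therefore at most $e^{-2N^{1/3}}$ for large $N$. This gives (i).

The same relative error applies to the integrals (3) over $T\le z_N^2$. By (20) and the definition of $\mu_c$, the omitted tails are at most $e^{-cz_N^2}$, uniformly on compact subsets of $\mu>\mu_c$. Derivatives in $\mu$ only insert powers of $T$. This gives (ii). ∎

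*Proof of Theorem 3.* We balance interpolation error against data error, as is usual in stable extrapolation [12]. The abscissas $x_i$ correspond to points $y_i$ in a fixed compact interval.

For $y=z$, Theorem 1 gives the ordinates with error at most $e^{-c_2L}$, for some $c_2>0$ independent of $d$.

For $y=\xi$, take a compact $\mu$-interval on which $d\xi/d\mu\ne0$ and whose image contains that interval in its interior. Choose $\mu_i$ in it with $\xi_N(\mu_i)=y_i$, which is possible by continuity. Theorem 2(ii) and the smoothness of $\theta$ again give ordinates with error at most $e^{-c_2L}$.

The Lagrange basis polynomials satisfy

$$\sum_i|\ell_i(x_*)|\le\sum_{i=0}^d\frac{(2d)^d}{i!\,(d-i)!}\le11^d.$$

For $c_1\le c_2/5$, the data errors thus change the result by at most $e^{-c_2L/2}$.

Let $\Theta(x)$ be $\theta$ as a function of $x$. With exact data, the interpolation error at $x_*$ is given by Hermite's formula,

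$$\frac1{2\pi i}\oint\frac{\Theta(w)}{w-x_*}\prod_{i=0}^d\frac{x_*-x_i}{w-x_i}\,dw.$$

In case (a), $\Theta$ is analytic near $0$, and $\Theta(0)=\theta^*$. On the circle $|w|=3\bar x$, each ratio has modulus at most $\frac12$. The error is at most $C2^{-d}$.

In case (b), $\Theta(w)=\theta^*+\sum_m b_me^{-\sigma_m/w}$ is analytic and bounded for ${\rm Re}(1/w)$ large enough. For small $\bar x$ this region contains the open disc $|w-\bar x|<\bar x$. Let the contour tend to the boundary of this disc. There $|w-x_i|\ge x_i$ and $|w-x_*|\ge x_*$, so each ratio has modulus at most

$$1-x_*/x_i\le1-d^{-1/2}.$$

The interpolation error is thus at most $C\sqrt d\,e^{-\sqrt d}$. Finally, $|\Theta(x_*)-\theta^*|\le Ce^{-\sigma\sqrt d/\bar x}$. ∎

**11.** The limits of these results should be stated. Theorems 1 and 2 need no assumption on the model, but they do not prove that the limits (2) exist. Theorem 3 assumes (a) or (b). Unlike the general criteria of [4], it needs no further analyticity assumption at finite or weak coupling.

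The improvement over (1) concerns large orders. The constants have not been optimized, and no new numerical values are derived from the existing loop calculations.

Finally, the proofs rest on the single-path representation available at $n=0$. For $n=1,2,3$, which are also treated in [1,2], the corresponding convergence is not established here.

---

[1] H. Kleinert, Phys. Rev. D **57**, 2264 (1998).

[2] H. Kleinert, Addendum to [1], Phys. Rev. D **58**, 107702 (1998).

[3] R. Seznec and J. Zinn-Justin, J. Math. Phys. **20**, 1398 (1979); J. Zinn-Justin, arXiv:1001.0675.

[4] R. Guida, K. Konishi, and H. Suzuki, Ann. Phys. **249**, 109 (1996), hep-th/9505084.

[5] J. Magnen and R. Sénéor, Commun. Math. Phys. **56**, 237 (1977).

[6] D. Shapoval, Yu. Honchar, B. Delamotte, M. Dudka, and Yu. Holovatch, arXiv:2607.07776.

[7] S. F. Edwards, Proc. Phys. Soc. **85**, 613 (1965); P. G. de Gennes, Phys. Lett. A **38**, 339 (1972).

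[8] J. Westwater, Commun. Math. Phys. **72**, 131 (1980); **84**, 459 (1982).

[9] E. Bolthausen, Probab. Theory Relat. Fields **97**, 81 (1993). The constructions and their equivalence are reviewed in Sec. 1.1 of S. Albeverio, S. Kusuoka, S. Liang, and M. Nakashima, arXiv:2311.05797.

[10] M. Muthukumar and B. G. Nickel, J. Chem. Phys. **80**, 5839 (1984); **86**, 460 (1987).

[11] D. Geman, J. Horowitz, and J. Rosen, Ann. Probab. **12**, 86 (1984).

[12] L. Demanet and A. Townsend, Found. Comput. Math. **19**, 297 (2019).
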